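\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mups}{\mu_\delta}
\newcommand{\kmin}{\mathbf{k}_{\min}}
\newcommand{\kmax}{\mathbf{k}_{\max}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Local horoball counting at all scales for\\ geometrically finite Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-elementary geometrically finite Kleinian group with parabolic elements preserves a family of disjoint horoballs. Consider those of diameter about $r$ which are based in a ball $B(z,R)$ centred in the limit set. Fraser and Stuart proved that for $r\lesssim R^2$ their number is comparable to $r^{-\delta}\mups(B(z,R))$, where $\delta$ is the Poincar\'e exponent and $\mups$ is the Patterson--Sullivan measure, and they gave partial results for larger $r$. We treat all $z$, $R$ and $r$. There is an explicit critical scale $\omega(z,R)$, with $R^2\leq\omega\lesssim R$, above which there is at most one horoball. Below it we prove an asymptotic formula with a power saving in $r/\omega$, uniformly over all balls. We also find the profile of the transition at $r\approx\omega$, which shows that this range is optimal.

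As applications, for $s>\delta$ we obtain a closed global measure formula for the $s$-conformal measures, and we compute their box dimension and Assouad spectrum in the cases left open by Fraser and Stuart.
\end{abstract}

\section{Introduction}

\subsection{Kleinian groups and their horoballs}

Let $\Gamma$ be a non-elementary geometrically finite group of isometries of the Poincar\'e ball $(\mathbb{D}^{d+1},d_{\mathbb H})$, in the sense of \cite{bowditch}, and suppose that it has parabolic elements. Denote its limit set by $L\subseteq\Sd$, its Poincar\'e exponent by $\delta$, and its set of parabolic fixed points by $P$. The set $P$ consists of finitely many orbits, and the stabiliser $\Gamma_p$ of $p\in P$ acts cocompactly on $L\setminus\{p\}$. Let $\mathbf{k}(p)$ be the rank of $\Gamma_p$, and let $\kmin$ and $\kmax$ be the least and greatest ranks. Then $\delta>\kmax/2$. We fix a \emph{standard set of horoballs}: pairwise disjoint open horoballs $H_p$, based at the points $p\in P$ and missing the origin $\mathbf 0$, with $g(H_p)=H_{g(p)}$ for $g\in\Gamma$.

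A probability measure $\mu$ on $\Sd$ is \emph{$s$-conformal} if $\mu(gE)=\int_E|g'|^s\,d\mu$ for all $g\in\Gamma$ and all Borel sets $E$. The \emph{Patterson--Sullivan measure} $\mups$ is the unique $\delta$-conformal measure on $L$. It has no atoms, and $\Gamma$ acts ergodically with respect to $\mups\times\mups$, see \cite{sullivan84}.

Since $\Gamma$ is finitely generated, Selberg's lemma gives a torsion-free, orientation-preserving subgroup of finite index. This subgroup has the same $L$, $P$, $\delta$, $\mups$ and ranks. The horoballs remain standard for it, and conformal measures remain conformal. We therefore assume, without loss of generality, that $\Gamma$ is torsion-free and preserves orientation.

\subsection{Notation}

Both $A\lesssim B$ and $A=O(B)$ mean $|A|\leq CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Constants depend only on $\Gamma$ and the horoballs, unless a subscript or the text says otherwise. Balls $B(z,R)$ are closed and Euclidean, and $|E|$ is the Euclidean diameter of a set $E$. For a Lipschitz function $f$, the sum of $\sup|f|$ and the Lipschitz constant is written $\|f\|$.

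\subsection{Counting horoballs}

Stratmann and Velani \cite[Theorem 3]{SV} showed that the number of horoballs of diameter about $r$ is of order $r^{-\delta}$. Local versions, valid below a threshold which depends on the ball in an unspecified way, are used in metric Diophantine approximation, see \cite{BV}. Fraser and Stuart \cite[Theorem 2.1]{FS} obtained a uniform threshold.

\begin{thm}[Fraser--Stuart]\label{FSthm}
If $\tau\in(0,1)$ is small enough, then there is $C>0$ such that
\[
\#\{q\in P\cap B(z,R)\mid \tau^{k+1}\leq|H_q|<\tau^k\}\approx_\tau\tau^{-k\delta}\mups(B(z,R))
\]
whenever $z\in L$, $R$ is small and $\tau^k<CR^2$.
\end{thm}

For $r=\tau^k$ between $R^2$ and $R$ they have three further results \cite[Theorems 2.2--2.4]{FS}. The upper bound persists. There is a lower bound if some $p\in P$ satisfies $c_1\sqrt r\leq|z-p|\leq c_2\sqrt{R|H_p|}$, and they observe that it matches the upper bound when $\delta=\kmin=\kmax$. Finally, there is at most one horoball if $z$ is close enough to the base of a large one.

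For a \emph{fixed} region, asymptotic counts follow from mixing of the geodesic flow, by a method which goes back to Margulis; see Roblin \cite{roblin} and Parkkonen and Paulin \cite{PP}. Power savings for such counts, and for the related counts of circles, are known in finite volume or when $\delta$ is large, see for instance \cite{PP,LeeOh,MO,pan,edwards}. The question here is how fast the region may shrink with $r$, and what happens when it shrinks faster.

\subsection{The global measure formula}

For $z\in L$ and $T>0$, let $z_T$ be the point at distance $T$ from $\mathbf 0$ on the ray towards $z$. If $z_T\in H_p$, put $\rho(z,T)=d_{\mathbb H}(z_T,\partial H_p)$ and $\mathbf k(z,T)=\mathbf k(p)$. If $z_T$ lies in no horoball, put both equal to $0$; in this case $z_T$ is within bounded distance of $\Gamma(\mathbf 0)$, by geometric finiteness. Stratmann and Velani \cite[Theorem 2]{SV} proved that
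\begin{equation}\label{GMF}
\mups(B(z,e^{-T}))\approx e^{-T\delta}e^{-\rho(z,T)(\delta-\mathbf k(z,T))}.
\end{equation}
The function $\rho(z,\cdot)$ is $1$-Lipschitz and vanishes wherever $\mathbf k(z,\cdot)$ changes. Hence $\mups$ is doubling and, with $\gamma=\min\{\kmin,2\delta-\kmax\}>0$,
\begin{equation}\label{reverse}
\mups(B(z,tR))\lesssim t^\gamma\mups(B(z,R))\qquad(z\in L,\ 0<t\leq1,\ 0<R\lesssim 1).
\end{equation}

\subsection{Conformal measures of larger exponent}

For every $s>\delta$ there are $s$-conformal measures on $L$, and they are all carried by $P$, see \cite{sullivan79,sullivan87}. We write $\mu_s$ for any one of them. Along each orbit in $P$, the mass $\mu_s(\{q\})$ is comparable to a fixed multiple of $|H_q|^s$. Estimating the $\mu_s$ measure of a ball is therefore a matter of counting horoballs of all sizes in it.

\section{Results and applications}

We first state the counting theorems. We then apply them to typical limit points, to the measure of balls under $\mu_s$, and to the dimensions of $\mu_s$.

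\subsection{Main results: horoball counting at all scales}

For $z\in L$, $R\in(0,2]$ and $r\in(0,1]$, let
\[
N(z,R,r)=\#\{q\in P\cap B(z,R)\mid|H_q|\geq r\}.
\]
Define the \emph{critical scale} of the ball by
\[
\omega=\omega(z,R)=\min_{p\in P}\frac{(R+|z-p|)^2}{|H_p|}.
\]
The minimum is attained, since only finitely many horoballs exceed any given size. We call a minimiser $p$ a \emph{dominant point} of the ball; it need not lie in the ball. Lemma \ref{scale} shows that $R^2\leq\omega\lesssim R$ and that
\begin{equation}\label{omegarho}
\omega(z,e^{-T})\approx e^{-T-\rho(z,T)}.
\end{equation}

\begin{thm}\label{main}
There are $c_\Gamma>0$ and $\eta>0$ such that the following hold for all $z\in L$, $R\in(0,2]$ and $r\in(0,1]$.
\begin{enumerate}[(i)]
\item If $r\leq\omega(z,R)$, then
\[
N(z,R,r)=c_\Gamma\, r^{-\delta}\mups(B(z,R))\left(1+O\left(\Big(\frac{r}{\omega(z,R)}\Big)^\eta\right)\right).
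\]
\item If $r>\omega(z,R)$, then $N(z,R,r)\leq1$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{proofmain}, where $c_\Gamma$ is identified. Part (ii) is elementary and is a variant of \cite[Theorem 2.4]{FS}. Part (i) says that this is the only obstruction to equidistribution. Its proof uses the exponential mixing theorem of Li and Pan \cite{LP}. The exponent $\eta$ is not explicit, and we do not determine its best value.

Subtracting the formulae for $r=\tau^{k+1}$ and $r=\tau^k$ gives the following.

\begin{cor}\label{window}
For every $\tau\in(0,1)$ there is $C>0$ such that, for all $z\in L$, $R\in(0,2]$ and $k\in\mathbb N$ with $\tau^k\leq C\omega(z,R)$,
\[
\#\{q\in P\cap B(z,R)\mid \tau^{k+1}\leq|H_q|<\tau^k\}\approx_\tau\tau^{-k\delta}\mups(B(z,R)).
\]
If $\tau^{k+1}>\omega(z,R)$, then the left-hand side is at most $1$.
\end{cor}

As $\omega\geq R^2$, this contains Theorem \ref{FSthm}, with no restriction on $\tau$.

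It remains to describe the transition at $r\approx\omega$. By Lemma \ref{scale}, the count rises there from at most $1$ to about $(R/\omega)^{\mathbf k(p)}$, which is large for balls deep in a cusp. For distinct $p,q\in P$ and $y\in\Sd$, put
\[
h_p=e^{-d_{\mathbb H}(\mathbf 0,H_p)}=\frac{|H_p|}{2-|H_p|},\qquad u_p(y)=\frac{|y-p|^2}{4h_p},\qquad \ell(p,q)=d_{\mathbb H}(H_p,H_q).
\]
The measure $\nu_p=u_p^{-\delta}\mups$ on $\Sd\setminus\{p\}$ is $\Gamma_p$-invariant, see Section \ref{coords}. Let $\sigma_p\in(0,\infty)$ be the mass it gives to a fundamental domain. Let $n_p(t)$ be the number of $\Gamma_p$-orbits of points $q\in P\setminus\{p\}$ with $\ell(p,q)\leq t$. The \emph{profile} of the cusp is
\[
\Phi_p(X)=\frac{n_p(\log X)}{\sigma_pX^\delta}\qquad(X>0).
\]
It depends only on the orbit of $p$, and vanishes for $X<1$. For the modular group with the Ford circles it is a constant multiple of $X^{-1}\sum_{n\leq\sqrt X}\varphi(n)$, where $\varphi$ is Euler's function.

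\begin{thm}\label{profile}
Let $z\in L$, $R\in(0,2]$ and $r\in(0,1]$, and put $\hat r=r/(2-r)$. Let $p$ be a dominant point of $B=B(z,R)$, and let $N^*(z,R,r)$ be the count $N(z,R,r)$ with $p$ left out. Then
\[
N^*(z,R,r)=\hat r^{-\delta}\int_B\Phi_p\Big(\frac{u_p(y)}{\hat r}\Big)\,d\mups(y)+O\left(\min\Big\{\frac\omega R,\Big(\frac r\omega\Big)^\eta\Big\}\,r^{-\delta}\mups(B)\right).
\]
Moreover, $\Phi_p(X)=2^{-\delta}c_\Gamma+O(X^{-\eta})$.
\end{thm}

This is proved in Section \ref{proofprofile}. The minimum in the error term is at most $(r/R)^{\eta/(1+\eta)}$. So, with the profile in the main term, we save a power of $r/R$ over $r^{-\delta}\mups(B)$ for every ball. The theorem also shows that the asymptotic formula in Theorem \ref{main} needs $r/\omega\to0$: no small fixed bound on this ratio suffices.

\begin{cor}\label{sharp}
For all but countably many $t\in(0,1]$ there are $z_n\in L$ and $R_n\to0$ such that, with $r_n=t\,\omega(z_n,R_n)$, the ratio $N(z_n,R_n,r_n)/\big(r_n^{-\delta}\mups(B(z_n,R_n))\big)$ converges to a limit other than $c_\Gamma$.
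\end{cor}

\begin{proof}
Fix $p\in P$, take $z_n\to p$ in $L\setminus\{p\}$, and put $R_n=|z_n-p|^{3/2}$. By Lemma \ref{scale}, the point $p$ is dominant for large $n$, we have $\omega(z_n,R_n)/R_n\to0$, and the denominator of the ratio tends to infinity. Also $u_p/\hat r_n\to X=(1-|H_p|/2)/t$ uniformly on $B(z_n,R_n)$. If $\Phi_p$ is continuous at $X$, then the ratio tends to $2^\delta\Phi_p(X)$ by Theorem \ref{profile}. Since $n_p$ is a step function, $\Phi_p$ has countably many discontinuities and takes the value $2^{-\delta}c_\Gamma$ at most countably often.
\end{proof}

\subsection{Application: Diophantine approximation at typical points}

The critical scale measures how well $z$ is approximated by parabolic points. The logarithm law of Stratmann and Velani \cite{SV} states that $\limsup_{T\to\infty}\rho(z,T)/\log T=1/(2\delta-\kmax)$ for $\mups$-almost every $z$. At typical points, therefore, the count is regular up to a logarithmic factor from $r=R$.

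\begin{cor}
Let $a>0$ and $r=R|\log R|^{-a}$. The following hold for $\mups$-almost every $z$. If $a>1/(2\delta-\kmax)$, then $N(z,R,r)\sim c_\Gamma r^{-\delta}\mups(B(z,R))$ as $R\to0$. If $a<1/(2\delta-\kmax)$, then $N(z,R,r)\leq1$ for a sequence of radii tending to $0$.
\end{cor}

\begin{proof}
With $R=e^{-T}$, \eqref{omegarho} gives $r/\omega\approx T^{-a}e^{\rho(z,T)}$. This tends to $0$ in the first case and is unbounded in the second. Apply Theorem \ref{main}.
\end{proof}

\subsection{Application: a closed global measure formula for $\mu_s$}

The formula for $\mu_s(B(z,R))$ in \cite[Theorem 2.8]{FS} contains an unevaluated sum of horoball counts over the scales between $R^2$ and $R$. We can now evaluate it. Apart from one atom, the answer is \eqref{GMF} with $s$ in place of $\delta$.

\begin{thm}\label{global}
Let $s>\delta$, $z\in L$ and $T>0$, and let $B=B(z,e^{-T})$ have critical scale $\omega$ and dominant point $p$. Then
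\[
\mu_s(B\setminus\{p\})\approx_s\omega^{s-\delta}\mups(B)\approx_s e^{-Ts}e^{-\rho(z,T)(s-\mathbf k(z,T))}.
\]
If $s\leq\delta+1$, then, with constants independent of $s$,
\[
\mu_s(B\setminus\{p\})=\omega^{s-\delta}\mups(B)\big(1+O(s-\delta)\big)\qquad\text{and}\qquad\mu_s(\{p\})\lesssim(s-\delta)|H_p|^s.
\]
\end{thm}

The proof is in Section \ref{proofglobal}. In particular $\mu_s(B)\to\mups(B)$ as $s\to\delta$, which sharpens \cite[Corollary 2.9]{FS}. The factor $s-\delta$ comes from normalising the total mass to be $1$. The persistence of atoms as $s\to\delta$, asserted in \cite[Section 1.5]{FS}, holds for the unnormalised weights $|H_q|^s$ but not for probability measures.

\subsection{Application: dimensions of conformal measures}

Let $\mu$ be a measure with support $L$. Its upper and lower \emph{box dimensions} are the upper and lower limits of $\log\inf_{z\in L}\mu(B(z,R))/\log R$ as $R\to0$, written $\dim_{\mathrm B}\mu$ when they agree. For $\theta\in(0,1)$, its \emph{Assouad spectrum} $\dim^\theta_{\mathrm A}\mu$ is the infimum of those $t\geq0$ for which
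\[
\sup_{z\in L,\ 0<R<1}R^{(1-\theta)t}\,\frac{\mu(B(z,R^\theta))}{\mu(B(z,R))}<\infty.
\]

\begin{thm}\label{dimensions}
Let $s>\delta$ and suppose, as in \cite{FS}, that $\mu_s$ has an atom at every point of $P$. Then $\dim_{\mathrm B}\mu_s=\max\{s,2s-\kmin\}$ and
\[
(1-\theta)\dim_{\mathrm A}^\theta\mu_s=
\begin{cases}
\max\{s,\,2s-\kmin\},&0<\theta\leq1/2,\\
\max\{2\theta(s-\kmin)+\kmin,\,2s-\kmin\},&1/2<\theta<1.
\end{cases}
\]
\end{thm}

Fraser and Stuart \cite[Theorem 2.10]{FS} proved that these expressions are lower bounds, in the first case for the lower box dimension. They proved equality when $\delta\geq\kmin$ and left the case $\delta<\kmin$ open. We prove the matching upper bounds in Section \ref{proofdimensions}.

\section{Remaining proofs}

The proof of Theorem \ref{main} works in the half-space model in which the dominant point is at infinity. Mixing gives a count in regions of unit size there (Section \ref{horosphere}). The ball splits into such regions, and most of its measure lies in those of Euclidean size about $\omega$ (Section \ref{cellsection}). An induction on scales controls the boundary of the ball (Section \ref{spheres}).

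\subsection{Coordinates at a cusp and the critical scale}\label{coords}

Note that $|H_p|/2\leq h_p\leq|H_p|\leq1$. Let $\mathcal P(x,y)=(1-|x|^2)/|x-y|^2$ be the Poisson kernel. The signed distance from $x$ to $\partial H_p$, taken positive inside $H_p$, is $\log(h_p\mathcal P(x,p))$. Every isometry $g$ satisfies
\[
\mathcal P(gx,gy)|g'(y)|=\mathcal P(x,y),\qquad|gy-gy'|^2=|g'(y)||g'(y')||y-y'|^2.
\]
Hence $h_{gp}=|g'(p)|h_p$ and $u_{gp}(gy)=|g'(y)|u_p(y)$ for $g\in\Gamma$. The same rules, applied to an isometry moving a point of the common perpendicular of $H_p$ and $H_q$ to $\mathbf 0$, give
\begin{equation}\label{penner}
|p-q|^2=4h_ph_qe^{\ell(p,q)}\geq4h_ph_q\geq|H_p||H_q|\qquad(p\neq q).
\end{equation}

\begin{lem}\label{scale}
Let $z\in L$ and $R\in(0,2]$, and let $p$ be a dominant point of $B=B(z,R)$.
\begin{enumerate}[(i)]
\item We have $R^2\leq\omega\lesssim R$, and \eqref{omegarho} holds.
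\item We have $\mups(B)\approx\omega^\delta(R/\omega)^{\mathbf k(p)}$.
\item Every $q\in P\cap B$ other than $p$ satisfies $|H_q|\leq\omega$.
\item If $q\in P$ satisfies $(R+|z-q|)^2<R|H_q|$, then $q=p$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\omega\geq R^2$. If $R\geq1$, then $\omega\approx1\approx\mups(B)$. If $R=e^{-T}<1$, then $z_T=\frac{1-R}{1+R}z$, and so for $q\in P$
\[
h_q\mathcal P(z_T,q)=\frac{4Rh_q}{4R^2+(1-R^2)|z-q|^2}\approx\frac{R|H_q|}{(R+|z-q|)^2}.
\]
The supremum over $q$ of the left side is $e^{\rho(z,T)}$ if $z_T$ lies in a horoball. Otherwise it is $\approx1$, since $z_T$ is then within bounded distance of $\Gamma(\mathbf 0)$. This proves (i). The left side exceeds $1$ for at most one $q$, so $z_T\in H_p$ whenever $\rho(z,T)$ exceeds a suitable constant. Now (ii) follows from \eqref{GMF}.

For (iii), \eqref{penner} gives $|H_q|\leq|p-q|^2/|H_p|\leq\omega$. For (iv), if $q\neq p$ then
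\[
\frac{(R+|z-q|)^2}{|H_q|}\cdot\frac{(R+|z-p|)^2}{|H_p|}\geq\frac{R^2(|z-q|+|z-p|)^2}{|p-q|^2}\geq R^2,
\]
although both factors are less than $R$.
\end{proof}

Part (iii) proves Theorem \ref{main}(ii). For $p\in P$ and $y,y'\in\Sd\setminus\{p\}$, define
\[
d_p(y,y')=\frac{|y-y'|}{2\sqrt{u_p(y)u_p(y')}}=\frac{2h_p|y-y'|}{|y-p||y'-p|}.
\]
This is the Euclidean metric on the boundary of the half-space model in which $H_p=\R^d\times(1,\infty)$. We identify $(\Sd\setminus\{p\},d_p)$ with $\R^d$ by stereographic projection, with origin at $-p$, and write $B_p(y,K)$ for its closed balls. For $q\neq p$ and $\ell=\ell(p,q)$, the definitions and \eqref{penner} give
\begin{equation}\label{change}
h_q=u_p(q)e^{-\ell},\qquad\frac{u_q(y)}{u_p(y)}=e^{\ell}d_p(y,q)^2,\qquad d_q(y,y')=\frac{e^{-\ell}d_p(y,y')}{d_p(y,q)\,d_p(y',q)}.
\end{equation}
Each $g\in\Gamma$ carries $d_p$ and $\nu_p$ to $d_{gp}$ and $\nu_{gp}$. As there are finitely many cusps, and the infinite group $\Gamma_p$ acts cocompactly on $L\setminus\{p\}$, we have
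\begin{equation}\label{unit}
\nu_p(B_p(y,K))\approx_K1\qquad(p\in P,\ y\in L\setminus\{p\},\ K>0),
\end{equation}
and the left side tends to infinity with $K$, uniformly in $p$ and $y$.

\subsection{Counting on a horosphere}\label{horosphere}

From now on $Q$ is a non-empty $\Gamma$-invariant subset of $P$. The argument of this subsection is the usual passage from mixing to counting, with test functions normalised in the manner of \cite{PP}. We give it in full because we need an error term for all values of $\delta$.

Describe a unit tangent vector $v$ at $x\in\mathbb D^{d+1}$ by its forward endpoint $\xi$, its backward endpoint $\zeta$, and $t=\log\mathcal P(x,\xi)$. The geodesic flow $G_T$ adds $T$ to $t$. The function $t_p=t+\log u_p(\xi)$ satisfies $t_{gp}(gv)=t_p(v)$. For every $p\in P$, the Bowen--Margulis--Sullivan measure is
\[
d\tilde m=\frac{d\mups(\xi)\,d\mups(\zeta)\,dt}{(|\xi-\zeta|/2)^{2\delta}}=\frac{d\nu_p(\xi)\,d\nu_p(\zeta)\,dt_p}{d_p(\xi,\zeta)^{2\delta}}.
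\]
It descends to a measure $m$ of finite mass $|m|$ on $\Gamma\backslash T^1\mathbb D^{d+1}$, see \cite{sullivan84}. We use the following result \cite[Theorem 1.1]{LP}; see also \cite{khalil}.

\begin{thm}[Li--Pan]\label{mixing}
There is $\eta_0>0$ such that, for all $C^1$ functions $\phi,\psi$ on $\Gamma\backslash T^1\mathbb D^{d+1}$ and all $T>0$,
\[
\int\phi\cdot(\psi\circ G_T)\,dm=\frac{m(\phi)m(\psi)}{|m|}+O\big(\|\phi\|_{C^1}\|\psi\|_{C^1}e^{-\eta_0T}\big).
\]
\end{thm}

By smoothing, the same holds for compactly supported Lipschitz functions, with their Lipschitz norms. Put
\[
c_Q=\frac1{\delta|m|}\sum_{q\in\Gamma\backslash Q}\sigma_q,\qquad\eta_1=\min\Big\{\frac{\eta_0}3,\frac\delta2,\frac12\Big\},\qquad\beta=\min\Big\{\frac{\eta_1}2,\frac\gamma3\Big\}.
\]
In the next three lemmas $p\in P$, $y_0\in L\setminus\{p\}$ and $K\geq1$, and Lipschitz norms on $\Sd\setminus\{p\}$ refer to $d_p$.

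\begin{lem}\label{apriori}
For $T\geq0$, the sum of $e^{-\delta\ell(p,q)}$ over all $q\in P\cap B_p(y_0,K)$ with $|\ell(p,q)-T|\leq K$ is $O_K(1)$.
\end{lem}

\begin{proof}
By \eqref{penner} and \eqref{change}, distinct points $q,q'$ satisfy $d_p(q,q')^2\geq e^{-\ell(p,q)-\ell(p,q')}$. So the balls $B_p(q,e^{-\ell(p,q)})$ in question have overlap $O_K(1)$, and they lie in $B_p(y_0,K+1)$. Write $\ell=\ell(p,q)$. The middle identity in \eqref{change}, used in both directions, gives $d_p(y,q)d_q(y,p)=e^{-\ell}$ and
\[
\nu_p(B_p(q,e^{-\ell}))=e^{-\delta\ell}\int_{d_q(y,p)\geq1}d_q(y,p)^{-2\delta}\,d\nu_q(y)\gtrsim e^{-\delta\ell}.
\]
Now apply \eqref{unit}.
\end{proof}

\begin{lem}\label{smooth}
Let $F$ be a Lipschitz function on $(\Sd\setminus\{p\})\times\R$, supported in $B_p(y_0,K)\times[-1,1]$. For $T\geq0$,
\[
\sum_{q\in Q\setminus\{p\}}e^{-\delta\ell(p,q)}F(q,\ell(p,q)-T)=\delta c_Q\iint F\,d\nu_p\,dt+O_K\big(\|F\|e^{-\eta_1T}\big).
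\]
\end{lem}

\begin{proof}
Constants here may depend on $K$. By Lemma \ref{apriori} we may assume that $T$ is large. By equivariance we may assume that $p$ lies in a fixed finite set and $y_0$ in a fixed compact subset of $L\setminus\{p\}$.

\emph{Test functions.} Choose $A>2$ such that $\nu_q\{y'\mid2\leq d_q(y,y')\leq A\}\geq1$ whenever $q\in P$ and $d_q(y,L\setminus\{q\})\leq1$. Fix a Lipschitz function $b:\R\to[0,1]$ which equals $1$ on $[2,A]$ and is supported in $[1,A+1]$. Put
\[
w_q(y)=\frac{1-d_q(y,L\setminus\{q\})}{\int b(d_q(y,y'))\,d_q(y,y')^{-2\delta}\,d\nu_q(y')}
\]
where the numerator is positive, and $w_q(y)=0$ elsewhere. Then $\|w_q\|\lesssim1$ with respect to $d_q$. For $y\in L\setminus\{q\}$,
\[
d\pi_{q,y}(y')=w_q(y)\,b(d_q(y,y'))\,d_q(y,y')^{-2\delta}\,d\nu_q(y')
\]
is a probability measure. Let $\epsilon=e^{-\eta_1T}$, and let $\chi\geq0$ be supported in $[-\epsilon,\epsilon]$ with $\int\chi=1$ and $\|\chi\|\lesssim\epsilon^{-2}$. Define
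\begin{align*}
\tilde\phi(v)&=F(\xi,t_p)\,w_p(\xi)\,b(d_p(\xi,\zeta)),\\
\psi_q(v)&=\chi\big(t_q+2\log d_q(\xi,\zeta)\big)\,w_q(\zeta)\,b(d_q(\xi,\zeta)),
\end{align*}
extended by zero to vectors with an endpoint at $p$ or $q$ respectively. The functions $\phi=\sum_{g\in\Gamma}\tilde\phi\circ g$ and $\psi=\sum_{q\in Q}\psi_q$ are $\Gamma$-invariant, with compact support modulo $\Gamma$.

A region defined by bounds on $|t_q|$ and $|\log d_q(\xi,\zeta)|$ is compact modulo the translations of $\R^d$, which are hyperbolic isometries. So on such a region the coordinates $(\xi,\zeta,t_q)$ are uniformly locally bi-Lipschitz, and base points are within bounded distance of $H_q$. A hyperbolic ball of fixed radius meets boundedly many disjoint horoballs, and $\tilde\phi$ is supported in a fixed compact set. Hence both sums have bounded overlap, and $\|\phi\|\lesssim\|F\|$ and $\|\psi\|\lesssim\epsilon^{-2}$.

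Unfolding and using the probability measures above, we find $m(\phi)=\iint F\,d\nu_p\,dt$ and $m(\psi)=\sum_{q\in\Gamma\backslash Q}\sigma_q$. With $I_q=\int\tilde\phi\cdot(\psi_q\circ G_T)\,d\tilde m$, Theorem \ref{mixing} therefore gives
\begin{equation}\label{correlation}
\sum_{q\in Q}I_q=\delta c_Q\iint F\,d\nu_p\,dt+O(\|F\|\epsilon).
\end{equation}

\emph{The individual terms.} We have $I_p=0$, because the argument of $\chi$ is at least $T-1$ on the support of $\tilde\phi$. Let $q\neq p$ and $\ell=\ell(p,q)$. By \eqref{change}, the argument of $\chi$ in $\psi_q(G_Tv)$ is
\begin{equation}\label{argument}
t_p+T-\ell+2\log\frac{d_p(\xi,\zeta)}{d_p(q,\zeta)},
\end{equation}
and the condition $d_q(\xi,\zeta)\geq1$ reads
\begin{equation}\label{close}
d_p(\xi,q)\,d_p(\zeta,q)\leq e^{-\ell}d_p(\xi,\zeta).
\end{equation}
Where the integrand of $I_q$ is non-zero we have $1\leq d_p(\xi,\zeta)\leq A+1$. There \eqref{argument} gives $d_p(q,\zeta)\approx e^{(T-\ell)/2}$, and then \eqref{close} gives $d_p(\xi,q)\lesssim e^{-T/2}$. As $T$ is large, it follows that $\zeta$ lies in $Z=\{\zeta\mid1/2\leq d_p(q,\zeta)\leq A+2\}$ and that
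\begin{equation}\label{relevant}
q\in B_p(y_0,K+1),\qquad|\ell-T|\leq C,
\end{equation}
for a constant $C\geq1$. If \eqref{relevant} fails, then both $I_q$ and $F(q,\ell-T)$ vanish.

Suppose that \eqref{relevant} holds. By \eqref{change},
\[
d_p(\xi,\zeta)^{-2\delta}\,d\nu_p(\xi)=e^{-\delta\ell}d_p(q,\zeta)^{-2\delta}\,d_q(\xi,\zeta)^{-2\delta}\,d\nu_q(\xi).
\]
Hence
\[
I_q=e^{-\delta\ell}\int_Z\Big(\int J(\xi,\zeta)\,d\pi_{q,\zeta}(\xi)\Big)\frac{d\nu_p(\zeta)}{d_p(q,\zeta)^{2\delta}},
\]
where
\[
J(\xi,\zeta)=w_p(\xi)\,b(d_p(\xi,\zeta))\int F(\xi,t)\,\chi\Big(t+T-\ell+2\log\frac{d_p(\xi,\zeta)}{d_p(q,\zeta)}\Big)\,dt.
\]
For $\zeta\in Z$, \eqref{close} and the triangle inequality show that $d_p(\xi,q)\leq2e^{-\ell}\lesssim\epsilon$ for $\pi_{q,\zeta}$-almost every $\xi$. For such $\xi$,
\[
J(\xi,\zeta)=w_p(q)\,b(d_p(q,\zeta))\,F(q,\ell-T)+O(\|F\|\epsilon).
\]
Since $\pi_{p,q}$ is a probability measure carried by $Z$, we obtain
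\[
I_q=e^{-\delta\ell}\big(F(q,\ell-T)+O(\|F\|\epsilon)\big).
\]
Insert this in \eqref{correlation} and sum the errors with Lemma \ref{apriori}.
\end{proof}

\begin{lem}\label{cutoff}
Let $f\geq0$ be Lipschitz and supported in $B_p(y_0,K)$, and let $\vartheta:\Sd\setminus\{p\}\to\R$ be $K$-Lipschitz. Then
\[
\sum_{\substack{q\in Q\setminus\{p\}\\ \ell(p,q)\leq\vartheta(q)}}f(q)=c_Q\int fe^{\delta\vartheta}\,d\nu_p+O_K\big(\|f\|e^{(\delta-\beta)\vartheta(y_0)}\big).
\]
\end{lem}

\begin{proof}
Put $\Theta=\vartheta(y_0)$. If $\Theta\leq0$, then the sum and the integral are both $O_K(\|f\|e^{\delta\Theta})$, which suffices. For the sum this follows from Lemma \ref{apriori} and the fact that it vanishes when $\Theta<-K^2$.

Let $\Theta>0$ and $\epsilon=e^{-\beta\Theta}$. Choose $\epsilon^{-1}$-Lipschitz functions $\chi^\pm$ with
\[
\mathbf 1_{(-\infty,-\epsilon]}\leq\chi^-\leq\mathbf 1_{(-\infty,0]}\leq\chi^+\leq\mathbf 1_{(-\infty,\epsilon]}.
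\]
Let $\Lambda(t)=\max\{0,1-|t|\}$, so that $\sum_{n\geq0}\Lambda(t-n)$ equals $1$ for $t\geq0$ and is at most $1$ everywhere. For integers $n\geq0$, apply Lemma \ref{smooth} with $T=n$ to
\[
F_n(y,t)=f(y)\,\Lambda(t)\,e^{\delta t}\,\chi^\pm(t+n-\vartheta(y)).
\]
These functions have norm $O_K(\|f\|/\epsilon)$ and vanish unless $n\leq\Theta+O_K(1)$. Multiplying by $e^{\delta n}$ and summing gives
\begin{align*}
\sum_{q\in Q\setminus\{p\}}f(q)\chi^\pm(\ell(p,q)-\vartheta(q))={}&\delta c_Q\int f(y)\int_\R e^{\delta t}\chi^\pm(t-\vartheta(y))\,dt\,d\nu_p(y)\\
&+O_K\big(\|f\|(1+\epsilon^{-1}e^{(\delta-\eta_1)\Theta})\big).
\end{align*}
The inner integral is $\delta^{-1}e^{\delta\vartheta(y)}(1+O(\epsilon))$. The required sum lies between the two sums on the left, and $2\beta\leq\eta_1$, so the lemma follows.
\end{proof}

\subsection{Cutting a ball into cells}\label{cellsection}

Let $z\in L$ and $R\in(0,2]$. Let $p$ be a dominant point of $B=B(z,R)$, and write $u=u_p$. From the definition of $\omega$,
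\[
u\leq\frac\omega2\ \text{ on }B,\qquad u\leq2\omega\ \text{ on }B(z,2R),\qquad u(y)\leq\frac{3\omega}{2R}|y-p|\ \text{ on }B(z,3R).
\]
So for $y\in B(z,3R)\setminus\{p\}$ and $y'\neq p$,
\[
\left|\frac{|y-p|}{|y'-p|}-1\right|\leq\frac{|y-y'|}{|y'-p|}=\frac{2u(y)}{|y-p|}\,d_p(y,y')\leq\frac{3\omega}R\,d_p(y,y').
\]
In particular $\log u$ is $O(1)$-Lipschitz for $d_p$ on $B(z,3R)\setminus\{p\}$. Moreover, for $y$ in this set, if $d_p(y,y')\leq R/(6\omega)$ or $|y-y'|\leq u(y)R/(6\omega)$, then
\begin{equation}\label{distortion}
\tfrac14u(y)\leq u(y')\leq4u(y)\qquad\text{and}\qquad u(y)\,d_p(y,y')\leq|y-y'|\leq4u(y)\,d_p(y,y').
\end{equation}

By Lemma \ref{scale} there is a constant $\kappa\in(0,1]$ with $\kappa\leq R/(16\omega)$ for all $z$ and $R$. Let $\{y_i\}$ be a maximal $\kappa$-separated subset of $(L\cap B(z,2R))\setminus\{p\}$ for $d_p$. Define the \emph{cells} $U_i=B_p(y_i,2\kappa)$, and put $u_i=u(y_i)$. The cells have bounded overlap. By \eqref{distortion} and \eqref{unit},
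\[
U_i\subseteq B(z,3R),\qquad u\approx u_i\ \text{ on }U_i,\qquad\mups(U_i)\approx u_i^\delta.
\]
There are functions $\varphi_i\geq0$, supported in $U_i$ and with $\|\varphi_i\|\lesssim1$ for $d_p$, whose sum is $1$ on $(L\cap B(z,2R))\setminus\{p\}$. There may be infinitely many cells, but the next lemma shows that the small ones contribute little.

\begin{lem}\label{moment}
Uniformly for $0\leq a\leq\beta$,
\[
\sum_iu_i^{\delta-a}\lesssim\int_{B(z,3R)}u^{-a}\,d\mups\lesssim\omega^{-a}\mups(B).
\]
\end{lem}

\begin{proof}
The first inequality follows from the properties just listed. If $|z-p|\geq6R$, then $u\approx\omega$ on $B(z,3R)$, and the second follows from doubling. Otherwise $B(z,3R)\subseteq B(p,9R)$ and $u(y)\approx\omega|y-p|^2/R^2$. By \eqref{reverse}, the integral is then
\[
\lesssim\omega^{-a}\sum_{j\geq0}4^{ja}\mups(B(p,9R2^{-j}))\lesssim\omega^{-a}\mups(B(p,9R))\sum_{j\geq0}2^{-j\gamma/3}\lesssim\omega^{-a}\mups(B).\qedhere
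\]
\end{proof}

\subsection{Neighbourhoods of spheres}\label{spheres}

Let $\Sigma\subseteq\Sd$ be the smallest round sphere containing $L$. It is $\Gamma$-invariant and has dimension at least $1$. Let $\mathcal S$ consist of the round spheres of codimension one in $\Sigma$, together with the single points of $\Sigma$. This family is $\Gamma$-invariant and compact in the Hausdorff metric. Write $S^\epsilon$ for the closed Euclidean $\epsilon$-neighbourhood of $S$.

That such spheres are null goes back to Flaminio and Spatzier \cite{FlSp}, and decay estimates of the following kind are due to Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. We prove directly the form that we need, which is relative to the critical scale.

\begin{lem}\label{decay}
There is $\alpha\in(0,\beta]$ such that, for all $z\in L$, $R\in(0,2]$, $S\in\mathcal S$ and $\epsilon>0$,
\[
\mups(B(z,2R)\cap S^\epsilon)\lesssim\Big(\frac{\epsilon}{\omega(z,R)}\Big)^\alpha\mups(B(z,R)).
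\]
\end{lem}

\begin{proof}
Put $\Psi(\epsilon)=\sup_{S\in\mathcal S}\mups(S^\epsilon)$.

\emph{Step 1: $\Psi(\epsilon)\to0$ as $\epsilon\to0$.} Let $S_0$ be a round sphere of least dimension among those of positive measure. Distinct translates of $S_0$ meet in null sets. If $gS_0\neq S_0$, then $S_0\times gS_0$ has positive measure but meets the invariant set $\bigcup_{h\in\Gamma}hS_0\times hS_0$ in a null set. This contradicts the ergodicity of $\mups\times\mups$. So $S_0$ is invariant, and therefore contains $L$ and $\Sigma$. Hence every $S\in\mathcal S$ is null, and the claim follows from the compactness of $\mathcal S$.

\emph{Step 2: rescaling a cell.} We claim that there is a constant $C$ such that, for every cell of every ball,
\begin{equation}\label{cellbound}
\mups(U_i\cap S^\epsilon)\lesssim u_i^\delta\,\Psi(C\epsilon/u_i).
\end{equation}
Since $\Psi=1$ on $[2,\infty)$, we may assume that $\epsilon\leq\kappa u_i/4$. By \eqref{distortion}, each $y\in U_i\cap S^\epsilon$ is then within $d_p$-distance $4\epsilon/u_i$ of a point of $S\setminus\{p\}$. Choose $g\in\Gamma$ such that $gp$ lies in a fixed finite set and $gU_i$ lies in a fixed compact subset of $\Sd\setminus\{gp\}$. Then $u_{gp}\lesssim1$ everywhere, so $g(U_i\cap S^\epsilon)\subseteq(gS)^{C\epsilon/u_i}$. Also $u_{gp}\approx1$ on $gU_i$, so $|g'|\approx1/u_i$ on $U_i$. Conformality gives \eqref{cellbound}. As $u_i\lesssim1$, we may enlarge $C$ so that $C\geq u_i$ always.

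\emph{Step 3: induction on scales.} For $\alpha\in(0,\beta]$ and $\epsilon_0>0$, let $M=\sup_{\epsilon\geq\epsilon_0}\epsilon^{-\alpha}\Psi(\epsilon)$, which is finite. Summing \eqref{cellbound} with Lemma \ref{moment} gives, for every ball and every $\epsilon\geq\epsilon_0$,
\begin{equation}\label{localdecay}
\mups(B(z,2R)\cap S^\epsilon)\leq C_1M\Big(\frac\epsilon{\omega(z,R)}\Big)^\alpha\mups(B(z,R)),
\end{equation}
with $C_1$ independent of $\alpha$ and $\epsilon_0$. It remains to bound $M$ independently of $\epsilon_0$, for some $\alpha$.

Let $\epsilon_0\leq\epsilon\leq t\leq1$. Cover $L\cap S^\epsilon$ by balls $B(z_j,t)$ of bounded overlap, centred in that set. They lie in $S^{2t}$, and $\omega(z_j,t)\geq t^2$. So \eqref{localdecay} gives
\[
\epsilon^{-\alpha}\Psi(\epsilon)\leq C_2M\,t^{-2\alpha}\Psi(2t),
\]
with $C_2$ independent of $\alpha$, $\epsilon_0$ and $t$. By Step 1 we can fix $t$ with $C_2\Psi(2t)\leq1/4$, and then fix $\alpha$ with $t^{-2\alpha}\leq2$. For $\epsilon>t$ we have $\epsilon^{-\alpha}\Psi(\epsilon)\leq t^{-\alpha}$. Thus $M\leq\max\{M/2,t^{-\alpha}\}$, and so $M\leq t^{-\alpha}$ for every $\epsilon_0$.
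\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We prove a version for each invariant set $Q$, since this is needed for Theorem \ref{global}. Keep the notation of Section \ref{cellsection}, and put $\eta=\alpha\beta/2$ and
\[
M_Q(x)=\#\{q\in Q\cap B\mid q\neq p,\ h_q\geq x\}.
\]

\begin{prop}\label{orbitcount}
For $0<x\leq\omega$ we have $M_Q(x)=c_Qx^{-\delta}\mups(B)\big(1+O((x/\omega)^\eta)\big)$.
\end{prop}

\begin{proof}
Let $\epsilon=\kappa(x/\omega)^{\beta/2}$, so that $\epsilon\omega\leq R$. Using Euclidean distances, define
\[
f^+(y)=\max\Big\{0,1-\frac{\operatorname{dist}(y,\Sigma\cap B)}{\epsilon\omega}\Big\},\qquad f^-(y)=\min\Big\{1,\frac{\operatorname{dist}(y,\Sigma\setminus B)}{\epsilon\omega}\Big\},
\]
where $f^-=1$ if $\Sigma\subseteq B$. On $\Sigma$ we have $f^-\leq\mathbf 1_B\leq f^+$, and both functions vanish on $\Sigma\setminus B(z,2R)$. If they differ at $y\in\Sigma$, then $y$ is within $\epsilon\omega$ of both $\Sigma\cap B$ and $\Sigma\setminus B$. Following a great circle of $\Sigma$, we see that $y\in S^{\epsilon\omega}$, where $S=\Sigma\cap\partial B$. This set is a hyperplane section of $\Sigma$ which omits $z$, so it belongs to $\mathcal S$. By Lemma \ref{decay},
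\begin{equation}\label{approxball}
\int f^\pm\,d\mups=\mups(B)(1+O(\epsilon^\alpha)).
\end{equation}

On each cell $|y-y'|\lesssim\omega\,d_p(y,y')$, so $\|f^\pm\varphi_i\|\lesssim1/\epsilon$ for $d_p$. By \eqref{change}, the condition $h_q\geq x$ is the same as $\ell(p,q)\leq\log(u(q)/x)$. Apply Lemma \ref{cutoff} to $f^\pm\varphi_i$, taking for $\vartheta$ an $O(1)$-Lipschitz extension of $\log(u/x)$ from $U_i$. On $U_i$ we have $e^{\delta\vartheta}\,d\nu_p=x^{-\delta}\,d\mups$. Summing over $i$, we get
\[
\sum_{\substack{q\in Q\setminus\{p\}\\h_q\geq x}}f^\pm(q)=c_Qx^{-\delta}\int f^\pm\,d\mups+O\Big(\epsilon^{-1}\sum_i(u_i/x)^{\delta-\beta}\Big).
\]
By Lemma \ref{moment}, the error is $O(\epsilon^{-1}(x/\omega)^\beta x^{-\delta}\mups(B))$. Since $M_Q(x)$ lies between the two sums on the left, the result follows from \eqref{approxball} and the choice of $\epsilon$.
\end{proof}

Now let $r\leq\min\{\omega,1\}$. The condition $|H_q|\geq r$ is the same as $h_q\geq\hat r$, so $N^*(z,R,r)=M_P(\hat r)$. We have $r/2\leq\hat r\leq r$ and $\hat r^{-\delta}=2^\delta r^{-\delta}(1+O(r))$, where $r\lesssim(r/\omega)^\eta$. The point $p$ contributes at most $1$ to $N(z,R,r)$, and by Lemma \ref{scale}
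\[
1\leq(\omega/r)^{\delta-\eta}\lesssim(r/\omega)^\eta r^{-\delta}\mups(B).
\]
So Proposition \ref{orbitcount} gives Theorem \ref{main}(i), with
\[
c_\Gamma=2^\delta c_P=\frac{2^\delta}{\delta|m|}\sum_{q\in\Gamma\backslash P}\sigma_q.
\]
Part (ii) was proved in Section \ref{coords}. \qed

\subsection{Proof of Theorem \ref{profile}}\label{proofprofile}

Choose a Lipschitz function $f\geq0$ of bounded support for $d_p$, whose $\Gamma_p$-translates sum to $1$ on $L\setminus\{p\}$. Lemma \ref{cutoff} with constant $\vartheta$ gives $n_p(t)=c_P\sigma_pe^{\delta t}+O(e^{(\delta-\beta)t})$ for all real $t$. Thus $\Phi_p$ is bounded and $\Phi_p(X)=c_P+O(X^{-\beta})$, which implies the last assertion of the theorem.

If $r>\omega$, then $N^*(z,R,r)=0$, and the integral vanishes too because $u\leq\omega/2<\hat r$ on $B$. So let $r\leq\omega$. By Lemma \ref{moment},
\[
\int_B\Phi_p(u/\hat r)\,d\mups=c_P\,\mups(B)\big(1+O((r/\omega)^\beta)\big).
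\]
Together with Proposition \ref{orbitcount}, this proves the formula with $(r/\omega)^\eta$ in place of the minimum. It remains to prove it with $\omega/R$. For this we may assume that $\lambda=R/\omega$ is larger than any given constant. Then $R\leq1/\lambda$ is small. Write $k=\mathbf k(p)$.

\emph{Tiles.} Take a Borel fundamental domain $\mathcal F$ for $\Gamma_p$ on $L\setminus\{p\}$, of $d_p$-diameter $O(1)$, and call its translates tiles. Each tile has $\nu_p$-measure $\sigma_p$ and contains one point of each orbit. Each unit ball meets $O(1)$ tiles. For $q\in P\cap\mathcal F$, put
\[
a_q=\hat re^{\ell(p,q)},\qquad E_q=\{y\in L\cap B\mid u(y)\geq a_q\}.
\]
This set is empty unless $a_q\leq\omega$. By \eqref{change} and the definition of $\Phi_p$,
\begin{equation}\label{tilesum}
N^*(z,R,r)-\hat r^{-\delta}\int_B\Phi_p(u/\hat r)\,d\mups=\sum_{\substack{q\in P\cap\mathcal F\\a_q\leq\omega}}\Big(\#(\Gamma_pq\cap E_q)-\frac{\nu_p(E_q)}{\sigma_p}\Big).
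\end{equation}
Say that a tile is \emph{cut} by a set if it meets both the set and its complement. Each summand is bounded in absolute value by the number of tiles cut by $E_q$. We show that this number is
\begin{equation}\label{cut}
O\Big(\big(\lambda\sqrt{\omega/a_q}\big)^{k-1}\Big).
\end{equation}

\emph{The diameter of $E_q$.} If $|z-p|\geq2R$, then $u\approx\omega$ on $B$, so $E_q$ has $d_p$-diameter $O(\lambda)$. Otherwise $h_p\approx R^2/\omega$, and for $y,y'\in E_q$
\[
d_p(y,y')\leq2h_p\Big(\frac1{|y-p|}+\frac1{|y'-p|}\Big)\leq2\sqrt{h_p/a_q}.
\]
In both cases the diameter is $O(\lambda\sqrt{\omega/a_q})$.

\emph{The position of the cut tiles.} By Bieberbach's theorem (see \cite{bowditch}), $\Gamma_p$ preserves an affine $k$-plane in $\R^d$. By cocompactness, $L\setminus\{p\}$ is within $d_p$-distance $O(1)$ of this plane. The origin $-p$ is within $d_p$-distance $O(1)$ of $L\setminus\{p\}$, as one sees by taking $y\in L$ with $|y-p|\geq|L|/2$. So $L\setminus\{p\}$ is within $O(1)$ of the parallel $k$-plane $V$ through the origin. In $\Sd$, the set $\overline V=V\cup\{p\}$ is a great $k$-sphere.

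A tile cut by $E_q$ is cut by $\{u\geq a_q\}$ or by $B$. The first of these is a $d_p$-ball centred at the origin, so a tile cut by it is within $O(1)$ of the sphere $V\cap\{u=a_q\}$.

Suppose instead that a tile is cut by $B$. Choose $y\in B$ in the tile and $v\in V$ with $d_p(y,v)\lesssim1$. As $\lambda$ is large, \eqref{distortion} gives $|y-v|\lesssim u(y)$ and $\big||v-z|-R\big|\lesssim u(y)$. Let $z'$ be the point of $\overline V$ nearest to $z$. Then $|z-z'|\lesssim\omega$, by \eqref{distortion} if $z\neq p$ and trivially if $z=p$. So $|z-z'|\leq R/10$. Every $w\in\overline V$ satisfies
\[
|w-z|^2=|z-z'|^2+\langle z,z'\rangle|w-z'|^2.
\]
It follows that $\overline V\cap\partial B=\{w\in\overline V\mid|w-z'|=R'\}$ for some $R'\approx R$, and that $\big||v-z'|-R'\big|\lesssim u(y)$. Moving $v$ along a great circle through $z'$, we find $v'\in\overline V\cap\partial B$ with $|y-v'|\lesssim u(y)$. By \eqref{distortion} again, $v'\neq p$ and $d_p(y,v')\lesssim1$.

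So every tile cut by $E_q$ meets $E_q$ and is within $O(1)$ of one of two spheres or hyperplanes of $V$. In $\R^k$, the $O(1)$-neighbourhood of a sphere or hyperplane meets a ball of radius $Y\geq1$ in volume $O(Y^{k-1})$. This proves \eqref{cut}.

\emph{Summation.} Put $X=\omega/\hat r$. Since $n_p(t)\lesssim e^{\delta t}$ and $\delta>(k-1)/2$, the right side of \eqref{tilesum} is
\[
\lesssim\lambda^{k-1}\sum_{\substack{q\in P\cap\mathcal F\\ \ell(p,q)\leq\log X}}\big(Xe^{-\ell(p,q)}\big)^{(k-1)/2}\lesssim\lambda^{k-1}X^\delta\approx\frac\omega R\,r^{-\delta}\mups(B).
\]
The last step is Lemma \ref{scale}(ii). \qed

\subsection{Proof of Theorem \ref{global}}\label{proofglobal}

By conformality and the rule $h_{gq}=|g'(q)|h_q$, each orbit $Q\subseteq P$ has a weight $b_Q\geq0$ such that $\mu_s(\{q\})=b_Qh_q^s$ for $q\in Q$. For any ball $B=B(z,R)$ with $z\in L$ and $R\in(0,2]$, Lemma \ref{scale}(iii) gives
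\[
W_Q(B):=\sum_{q\in(Q\cap B)\setminus\{p\}}h_q^s=s\int_0^\omega x^{s-1}M_Q(x)\,dx.
\]
By Proposition \ref{orbitcount}, $M_Q(x)\lesssim x^{-\delta}\mups(B)$ for $x\leq\omega$, and the reverse inequality holds when $x/\omega$ is below a fixed constant. Hence
\[
W_Q(B)\approx_s\frac{\omega^{s-\delta}\mups(B)}{s-\delta},
\]
with constants which are uniform for $s\leq\delta+1$. In that range the proposition also gives
\[
W_Q(B)=c_Q\,\omega^{s-\delta}\mups(B)\Big(\frac s{s-\delta}+O(1)\Big).
\]
Apply these estimates first with $R=2$. Then $B\supseteq\Sd$ and $\omega\approx1$, and the omitted term $h_p^s$ is at most $1$. As $\mu_s$ has mass $1$, we get $\sum_Qb_Q\approx_ss-\delta$, uniformly for $s\leq\delta+1$, and in that range
\[
\frac s{s-\delta}\sum_Qb_Qc_Q=1+O(s-\delta).
\]
For a general ball, $\mu_s(B\setminus\{p\})=\sum_Qb_QW_Q(B)$ and $\mu_s(\{p\})\leq|H_p|^s\sum_Qb_Q$. The assertions follow, the expression involving $\rho$ coming from \eqref{GMF} and \eqref{omegarho}. \qed

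\subsection{Proof of Theorem \ref{dimensions}}\label{proofdimensions}

By \cite[Theorem 2.10]{FS}, only the upper bounds are needed. Constants may now depend on $s$, and we write $k=\kmin$. For $z\in L$ and $R<1$, Theorem \ref{global} and Lemma \ref{scale} give
\begin{equation}\label{lowermass}
\mu_s(B(z,R))\gtrsim\omega^{s-k}R^k\gtrsim R^{\max\{s,2s-k\}},
\end{equation}
because $R^2\leq\omega\lesssim R$. This bounds the upper box dimension. Since $\mu_s(B(z,R^\theta))\leq1$, it also gives the required bound for the spectrum, unless $\theta>1/2$ and $s<k$.

In that case put $D=2\theta(s-k)+k$. Let $p'$ be a dominant point of $B'=B(z,R^\theta)$. We show that $\mu_s(B')\lesssim R^{-D}\mu_s(B(z,R))$, treating the atom at $p'$ separately.

If $p'\in B'$, then $\omega(z,R)\leq4R^{2\theta}/|H_{p'}|$. As $s<k<2s$, the first inequality in \eqref{lowermass} yields
\[
\mu_s(B(z,R))\gtrsim R^D|H_{p'}|^{k-s}\geq R^D|H_{p'}|^s\gtrsim R^D\mu_s(\{p'\}).
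\]
Next, since $s<\kmin$, the function $T\mapsto Ts+\rho(z,T)(s-\mathbf k(z,T))$ is $\kmax$-Lipschitz. So Theorem \ref{global} gives
\[
\mu_s(B'\setminus\{p'\})\lesssim R^{-(1-\theta)\kmax}\mu_s(B(z,R)).
\]
Finally, $2s>\kmax$ implies
\[
D=2\theta s-(2\theta-1)k\geq\theta\kmax-(2\theta-1)\kmax=(1-\theta)\kmax.
\]
Hence $\dim_{\mathrm A}^\theta\mu_s\leq D/(1-\theta)$. \qed

\end{document}
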